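\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\artanh}{artanh}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Hyperbolic area contraction]{Hyperbolic area contraction for harmonic self-maps of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic self-map of the disk that fixes the center does not increase the hyperbolic area
of any concentric disk. The convex hull of the image obeys sharp bounds for hyperbolic area,
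perimeter and capacity. The analogous statement for volume fails in high dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the unit disk with the hyperbolic metric $\abs{dz}/(1-\abs{z}^2)$, and let
$\DD_r=\{z\colon \abs z<r\}$. By the Schwarz lemma, a holomorphic map $f\colon\DD\to\DD$ with
$f(0)=0$ sends $\DD_r$ into itself. For harmonic maps the best pointwise bound is Heinz's
inequality $\abs{f(z)}\le\frac4\pi\arctan\abs z$, see~\cite{He,Du}, and $f(\DD_r)$ may have larger
diameter than $\DD_r$. Something survives if the image is measured in other ways, in the spirit
of~\cite{BMMPR}. Koh and Kovalev~\cite{KK} proved that a harmonic automorphism of $\DD$ does not
increase the Euclidean area of $\DD_r$, and asked about noninjective maps and higher dimensions.
Zhong and Kalaj~\cite{ZK} recently answered both questions affirmatively by estimating the
Euclidean mean width of the convex hull of the image.

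The natural setting of the Schwarz lemma, however, is hyperbolic geometry. The Euclidean results
give no sharp information there, because a set of given Euclidean area gains hyperbolic area as
it moves toward the boundary. We show that the contraction persists in the hyperbolic metric.
For a measurable set $E\subset\DD$ and a compact convex set $C\subset \DD$, put
\[
A(E)=\iint_E\frac{dx\,dy}{(1-\abs z^2)^2},\qquad L(C)=\int_{\partial C}\frac{\abs{dz}}{1-\abs z^2}.
\]
Convexity is Euclidean unless stated otherwise, and the boundary of a segment is traversed twice.
The conformal modulus is normalized by $\Mod(\DD\setminus\overline\DD_r)=\log(1/r)$.

\begin{theorem}\label{main}
Let $f\colon\DD\to\DD$ be harmonic with $f(0)=0$. For $0<r<1$ let $C_r$ be the convex hull of
$f(\overline\DD_r)$. Then
\begin{align}
A(f(\DD_r))\le A(C_r)&\le A(\DD_r)=\frac{\pi r^2}{1-r^2},\label{area}\\
L(C_r)&\le L(\overline\DD_r)=\frac{2\pi r}{1-r^2},\label{length}\\
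\Mod(\DD\setminus C_r)&\ge\Mod(\DD\setminus\overline\DD_r).\label{modulus}
\end{align}
If $C_r$ attains one of these three bounds for some $r$, then $f$ is a rotation or a reflection.
\end{theorem}

Neither injectivity nor any condition on the differential is assumed. The latter distinguishes
Theorem~\ref{main} from the Schwarz--Pick lemma of Forstneri\v c and Kalaj~\cite{FK}, which applies
at points where $f$ is conformal. Since $\DD_r$ has the least hyperbolic area among sets of its
Euclidean area, \eqref{area} strengthens the planar area theorems of~\cite{KK,ZK} for maps fixing
the origin. Our argument also gives a short proof of those theorems without the normalization,
see~\eqref{free}.

Letting $r\to1$ in~\eqref{area}, we obtain an inequality on the unit circle.

\begin{corollary}\label{cor}
Let $f\colon\DD\to\DD$ be a harmonic bijection of class $C^1(\overline\DD)$ with $f(0)=0$. Let
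$N>0$ be the radial derivative of $\abs f$ on the unit circle. Then
\[
\int_0^{2\pi}\frac{\abs{f_\theta}}{N}\,d\theta\le2\pi .
\]
\end{corollary}

On the circle $\abs{\det Df}=N\abs{f_\theta}$, and $\int\abs{f_\theta}\,d\theta\ge 2\pi$. By the
Cauchy--Schwarz inequality, Corollary~\ref{cor} therefore implies
$\int\abs{\det Df}\,d\theta\ge2\pi$ for such maps. This is the estimate from the proof of the
Nitsche conjecture~\cite{IKO} that motivated~\cite{KK}.

Euclidean volume is contracted in every dimension~\cite{ZK}. Hyperbolic volume behaves differently.
Let $\BB$ be the unit ball of $\R^n$, let $\BB_r=r\BB$, and let $V(E)=\int_E(1-\abs x^2)^{-n}\,dx$.

\begin{theorem}\label{high}
For every $M\ge1$ and all sufficiently large $n$ there is a harmonic map $f\colon\BB\to\BB$ with
$f(0)=0$ such that $V(f(\BB_r))>M\,V(\BB_r)$ for all $r$ close to $1$.
\end{theorem}

We have not determined where the transition occurs.

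\begin{question}
Does $V(f(\BB_r))\le V(\BB_r)$ hold for harmonic maps $f\colon \BB\to\BB$ with $f(0)=0$ when $n=3$?
What is the first dimension in which it fails?
\end{question}

For holomorphic maps, \eqref{area} is true whatever the value of $f(0)$. For harmonic maps the
normalization is essential. Take $0<\epsilon<1$ and
\[
f(x+iy)=1-\epsilon+\epsilon x+i\sqrt\epsilon\,y .
\]
On the unit circle $\abs f^2=1-\epsilon(1-\epsilon)(1-x)^2$, so $f(\DD)\subset\DD$. As $r\to0$, the
ratio $A(f(\DD_r))/A(\DD_r)$ tends to $\epsilon^{-1/2}(2-\epsilon)^{-2}$, which can be arbitrarily
large.

\section{Preliminaries}

We need one analytic and one geometric lemma. The first is a form of Harnack's inequality that
takes into account the geometric mean of the boundary values. Its proof uses the elementary half
of Szeg\H o's extremal problem~\cite{Sz}, that is, Jensen's inequality with an analytic weight.

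\begin{lemma}\label{harnack}
Let $v$ be a harmonic function in $\DD$, bounded above and below by positive constants. Let
$\abs{z_0}=r\in(0,1)$, and put
\[
a=v(0),\qquad b=v(z_0),\qquad G=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log v(e^{it})\,dt\Big).
\]
Then
\begin{equation}\label{har}
G\le a-\frac{(1-r^2)(a-b)^2}{4r^2b}.
\end{equation}
If $a=1+r^2$, $b=1-r^2$ and $G=1$, then $v(z)=1+r^2-2\re(\bar z_0z)$.
\end{lemma}

\begin{proof}
After a rotation, $z_0=r$. For $x\in\R$ consider the weight
\[
q(t)=\frac{\abs{1-(r+x)e^{it}}^2}{\abs{1-re^{it}}^2}
=1+\frac xr+\Big(\frac{x^2}{1-r^2}-\frac xr\Big)\frac{1-r^2}{\abs{1-re^{it}}^2}.
\]
By Jensen's formula $\int_0^{2\pi}\log q\,dt\ge0$. The inequality between the geometric and
arithmetic means, followed by the Poisson formula, gives
\begin{equation}\label{jensen}
G\le\frac1{2\pi}\int_0^{2\pi}v(e^{it})q(t)\,dt=a+\frac xr(a-b)+\frac{x^2b}{1-r^2}.
\end{equation}
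Minimizing over $x$ yields~\eqref{har}. For the particular values in the last sentence of the
lemma, \eqref{jensen} is an equality when $x=-r$. Hence $v(e^{it})=\abs{1-re^{it}}^2$ a.e., as claimed.
\end{proof}

The support function of a compact convex set $C$ is $h(\theta)=\max_{w\in C}\re(e^{-i\theta}w)$.

\begin{lemma}\label{geom}
If $C\subset\DD$ is compact and convex, and $0\in C$, then
\[
A(C)\le\frac12\int_0^{2\pi}\frac{h^2}{1-h^2}\,d\theta,\qquad
L(C)\le\int_0^{2\pi}\frac{h}{1-h^2}\,d\theta .
\]
\end{lemma}

\begin{proof}
The set $C$ is contained in $\{\rho e^{i\theta}\colon 0\le\rho\le h(\theta)\}$, and the first
inequality follows by integration in polar coordinates.

Both sides of the second inequality are continuous under Hausdorff convergence of compact convex
subsets of $\DD$. We may therefore assume that $\partial C$ is smooth and has positive curvature.
It is then parametrized by $w=(h+ih')e^{i\theta}$, and $\abs{dw}=(h+h'')\,d\theta$. Put
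$s=\sqrt{1-h^2}$, so that $1-\abs w^2=s^2-h'^2>0$. Using $s'=-hh'/s$, we compute
\[
\frac{h+h''}{s^2-h'^2}
=\frac h{s^2}-\frac{hh'}{s^3}\artanh\frac{h'}s+\frac d{d\theta}\Big(\frac1s\artanh\frac{h'}s\Big).
\]
The left side integrates to $L(C)$, and the last term integrates to zero. Since $h\ge0$ and
$h'\artanh(h'/s)\ge0$, the inequality follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix $r$ and let $h$ be the support function of $C_r$. All three inequalities will be derived from
\begin{equation}\label{key}
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{1-h(\theta)^2}\le\frac1{1-r^2}.
\end{equation}
The pointwise bound $h\le r$ is false in general. As in~\cite{ZK}, we estimate the support function
in each direction by a quantity whose average over directions is under control. In our case
this quantity is a geometric mean.

\textbf{Step 1.} For $\theta\in\R$ let
\[
v_\theta(z)=1+r^2-2r\re\big(e^{-i\theta}f(z)\big).
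\]
This harmonic function takes values between $(1-r)^2$ and $(1+r)^2$. Let $G(\theta)$ be the
geometric mean of its boundary values. Write $\varphi(t)$ for the radial limit of $f$ at $e^{it}$.
Since $\abs\varphi\le1$, we have
\[
v_\theta(e^{it})\ge\abs{e^{i\theta}-r\varphi(t)}^2
\quad\text{and}\quad
\int_0^{2\pi}\log\abs{e^{i\theta}-r\varphi(t)}\,d\theta=0
\]
for a.e.\ $t$. By Fubini's theorem,
\begin{equation}\label{mean}
\int_0^{2\pi}\log G(\theta)\,d\theta\ge0 .
\end{equation}
By the maximum principle there is a point $z_\theta$ with $\abs{z_\theta}=r$ and
$\re(e^{-i\theta}f(z_\theta))=h(\theta)$. Thus $v_\theta(z_\theta)=1+r^2-2rh(\theta)$.

We have not yet used the normalization $f(0)=0$. Taking $x=-r$ in~\eqref{jensen} and
applying~\eqref{mean}, we find that every harmonic map $f\colon\DD\to\DD$ satisfies
\begin{equation}\label{free}
\frac1{2\pi}\int_0^{2\pi}\log(1+r^2-2rh)\,d\theta\ge\log(1-r^2).
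\end{equation}
By concavity of the logarithm, the Euclidean perimeter $\int_0^{2\pi}h\,d\theta$ of $C_r$ is at most
$2\pi r$. This is the planar theorem of~\cite{ZK}, and with the isoperimetric inequality it gives
the area bound of~\cite{KK}.

When $f(0)=0$, we also know that $v_\theta(0)=1+r^2$, and Lemma~\ref{harnack} gives
\begin{equation}\label{Gh}
G\le1+r^2-\frac{(1-r^2)h^2}{1+r^2-2rh}.
\end{equation}

\textbf{Step 2.} Introduce
\[
y=\frac{1-r^2}{1-h^2}-1=\frac{h^2-r^2}{1-h^2}.
\]
We claim that
\begin{equation}\label{pointwise}
G\le e^{-y},\quad\text{with strict inequality unless } h=r .
\end{equation}
Harnack's inequality for $1-\re(e^{-i\theta}f)$ and the fact that $0\in C_r$ show that
\begin{equation}\label{range}
0\le h\le\frac{2r}{1+r}.
\end{equation}
Consequently,
\begin{equation}\label{two}
\frac h{h+r}\le\frac2{3+r}\qquad\text{and}\qquad 1+y\le\frac{(1+r)^3}{1+3r}\le1+r .
\end{equation}
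Using $1+r^2-2rh=1-h^2+(h-r)^2$, we rewrite~\eqref{Gh} and estimate as follows:
\[
\begin{split}
G&\le1-y+\frac{(1-r^2)h^2(h-r)^2}{(1-h^2)(1+r^2-2rh)}\\
&\le1-y+\frac{h^2(h-r)^2}{(1-h^2)^2}
=1-y+\frac{h^2}{(h+r)^2}\,y^2
\le1-y+\frac4{(3+r)^2}\,y^2 .
\end{split}
\]
On the other hand, $y\le r$ by~\eqref{two}, so Taylor's formula gives
\[
e^{-y}\ge1-y+\frac{y^2}2-\frac{y^3}6\ge1-y+\frac{3-r}6\,y^2 .
\]
Since $(3-r)(3+r)^2=(9-r^2)(3+r)>24$, we obtain~\eqref{pointwise}. Together, \eqref{mean}
and~\eqref{pointwise} imply $\int_0^{2\pi}y\,d\theta\le0$, which is~\eqref{key}.

\textbf{Step 3.} Subtracting $1$ from both sides of~\eqref{key} and applying Lemma~\ref{geom}, we
get~\eqref{area}. The same lemma and the Cauchy--Schwarz inequality give~\eqref{length}:
\[
L(C_r)^2\le\int_0^{2\pi}\frac{h^2\,d\theta}{1-h^2}\int_0^{2\pi}\frac{d\theta}{1-h^2}
\le\frac{4\pi^2r^2}{(1-r^2)^2}.
\]

The passage from perimeter to modulus is due to Gehring~\cite{Ge}. We include the argument, in
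which all metric notions are hyperbolic. Our metric has curvature $-4$. The disk $\DD_r$ has radius
$\rho=\artanh r$ and perimeter $\pi\sinh2\rho$. Let $K$ be the hyperbolic convex hull of $C_r$, with
perimeter $L_0$ and area $A_0$. Then $L_0\le L(C_r)\le\pi\sinh2\rho$. The isoperimetric inequality
$L_0^2\ge4\pi A_0+4A_0^2$ yields $\pi+2A_0\le\pi\cosh2\rho$. By Steiner's formula~\cite{Sa}, the curve
at distance $t$ from $K$ has length
\[
L_t=L_0\cosh2t+(\pi+2A_0)\sinh2t\le\pi\sinh2(\rho+t).
\]
Testing the capacity of $K$ in $\DD$ with functions of the distance from $K$, we find
\[
\Mod(\DD\setminus C_r)\ge\Mod(\DD\setminus K)\ge\int_0^\infty\frac{2\pi\,dt}{L_t}
\ge\int_0^\infty\frac{2\,dt}{\sinh2(\rho+t)}=\log\frac1r .
\]
This proves~\eqref{modulus}, and shows that equality there forces equality in~\eqref{length}.

\textbf{Step 4.} Suppose that $C_r$ attains one of the three bounds. By Step~3, equality holds
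in~\eqref{key}. Then \eqref{mean} and~\eqref{pointwise} imply that $h(\theta)=r$ and $G(\theta)=1$
for a.e.\ $\theta$. For these $\theta$, the last statement of Lemma~\ref{harnack} gives
\[
\re\big(e^{-i\theta}f(z)\big)=\re(\bar z_\theta z/r),\qquad z\in\DD .
\]
Hence $f$ is real-linear, and its transpose sends almost every unit vector $e^{i\theta}$ to a unit
vector $z_\theta/r$. So $f$ is orthogonal. This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
On the unit circle $\abs f=1$, and $N\ge1/2$ by~\eqref{range}. As $\rho\to1$ we have, uniformly in
$\theta$,
\[
1-\abs{f(\rho e^{i\theta})}^2=(2N+o(1))(1-\rho),\qquad
\abs{\det Df(\rho e^{i\theta})}=N\abs{f_\theta}+o(1).
\]
The change of variables formula yields
\[
\lim_{r\to1}4(1-r)A(f(\DD_r))=\int_0^{2\pi}\frac{\abs{f_\theta}}N\,d\theta .
\]
Since $4(1-r)A(\DD_r)\to2\pi$, it remains to apply~\eqref{area}.
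\end{proof}

\section{Proof of Theorem~\ref{high}}

We start with a M\"obius transformation of the sphere and change it on a cap to make its mean
vanish. In high dimensions this change is barely felt in the region where volume is gained. Let
$\sigma$ be the normalized surface measure on $\partial\BB$. Implied constants below depend only on
$M$, and $n$ is large.

\textbf{Step 1.} Put $a=2M/\sqrt n$, and for $\eta\in\partial\BB$ define
\[
\lambda(\eta)=\frac{1-a^2}{1+a^2-2a\eta_1},\qquad \psi(\eta)=\lambda(\eta)(\eta-ae_1)-ae_1 .
\]
Then $\psi$ is a M\"obius transformation of $\partial\BB$ with conformal factor $\lambda$, and
\begin{equation}\label{mob}
\abs{\psi(\eta)-\psi(\zeta)}^2=\lambda(\eta)\lambda(\zeta)\abs{\eta-\zeta}^2 .
\end{equation}
Also, $\psi(\eta)=\eta+O(a)$, and $\psi_1(\eta)<\eta_1$ unless $\eta=\pm e_1$.

For $0\le t\le1$ let $\varphi=e_1$ on the cap $\{\eta_1>t\}$ and $\varphi=\psi$ elsewhere. The mean of
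$\varphi$ is $m(t)e_1$, where $m$ is continuous, $m(1)<0$, and $m(0)=\frac12+O(n^{-1/2})>0$. Choose
$t$ with $m(t)=0$, and let $f$ be the Poisson integral of $\varphi$. Then $f(0)=0$ and
$f(\BB)\subset\BB$.

\textbf{Step 2.} Consider the belt
\[
U=\{\eta\in\partial\BB\colon -2\le\sqrt n\,\eta_1\le-1\}.
\]
Since $\sqrt n\,\eta_1$ is asymptotically a standard normal variable, $\sigma(U)>1/8$. Near $U$ the
map $f$ is smooth up to the boundary. For $\eta\in U$ the Poisson formula gives
\[
N(\eta):=\lim_{\rho\to1}\frac{1-\langle f(\rho\eta),\varphi(\eta)\rangle}{1-\rho}
=\int_{\partial\BB}\frac{\abs{\varphi(\eta)-\varphi(\zeta)}^2}{\abs{\eta-\zeta}^n}\,d\sigma(\zeta)>0 .
\]
By Newton's theorem, $d\nu(\zeta)=\abs{\eta-\zeta}^{2-n}d\sigma(\zeta)$ is a probability measure. If
$\zeta_1>0$, then $\abs{\eta-\zeta}^2\ge1/n$. Hence~\eqref{mob} implies
\begin{equation}\label{N}
N(\eta)\le\lambda(\eta)\int\lambda\,d\nu+4n\,\nu\{\zeta_1>0\}.
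\end{equation}

Write $\zeta=\eta\cos\alpha+w\sin\alpha$, where $0\le\alpha\le\pi$ and $w$ is a unit vector orthogonal
to $\eta$. Under $\nu$ the variables $\alpha$ and $w$ are independent, $w$ is uniformly distributed,
and the density of $\alpha$ is proportional to $\cos^{n-2}(\alpha/2)$. Thus both $\alpha$ and $w_1$
have norm $O(n^{-1/2})$ in $L^{12}(\nu)$. From
$\abs{\zeta_1-\eta_1}\le\alpha^2/2+\alpha\abs{w_1}$ we get
\[
\|\zeta_1-\eta_1\|_{L^6(\nu)}=O(n^{-1}).
\]
Chebyshev's inequality now gives $\nu\{\zeta_1>0\}=O(n^{-3})$. Since $\lambda$ is an $O(a)$-Lipschitz
function of the first coordinate,
\[
\int\lambda\,d\nu=\lambda(\eta)+O(n^{-3/2}).
\]
On $U$ we have $1/2\le\lambda\le(1+4M/n)^{-1}$. Inserting these estimates into~\eqref{N}, we obtain
$N/\lambda\le1-4M/n+O(n^{-3/2})$ on $U$. Therefore, for large $n$,
\begin{equation}\label{gain}
\int_U\Big(\frac\lambda N\Big)^{n-1}d\sigma\ge\frac{e^{4M}-o(1)}8>M .
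\end{equation}

\textbf{Step 3.} Fix such an $n$. On the compact set $U$ the map $f$ is injective and
$\abs{\det Df}=\lambda^{n-1}N>0$. Consequently $f$ is injective on
$\{\rho\eta\colon\eta\in U,\ \rho_0<\rho<1\}$ for some $\rho_0<1$. As $\rho\to1$,
\[
1-\abs{f(\rho\eta)}^2=(2N(\eta)+o(1))(1-\rho)
\]
uniformly on $U$. Changing variables on the part of this set where $\rho<r$, we conclude that
\[
\liminf_{r\to1}\frac{V(f(\BB_r))}{V(\BB_r)}\ge\int_U\frac{\lambda^{n-1}N}{N^n}\,d\sigma .
\]
The right side exceeds $M$ by~\eqref{gain}. This completes the proof of Theorem~\ref{high}.

\end{document}
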